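\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Speh}{\operatorname{Speh}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}

\title[Non-tempered branching in arbitrary corank]{Non-tempered branching laws in arbitrary corank for Archimedean general linear groups}
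\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be $\R$ or $\C$. We study the restriction of smooth representations from $\GL_{n+k}(F)$ to $\GL_n(F)$ for every $k\geq1$, with no Whittaker character. A non-zero period between two arbitrary irreducible representations is shown to force explicit inequalities between their Langlands parameters. For unitary representations these inequalities are also sufficient, which solves the branching problem in every corank. The unitary case with $k=1$ contains the theorem of C.~Chen and R.~Chen on the non-tempered Gan--Gross--Prasad conjecture, together with its converse.
\end{abstract}

\maketitle

\section{Problem and set up}

Let $F$ be $\R$ or $\C$, and put $G_n=\GL_n(F)$. For $k\geq1$, embed $G_n$ in $G_{n+k}$ by $g\mapsto\diag(g,I_k)$. The branching problem for this pair asks when
\[
\Hom_{G_n}(\pi,\sigma)\neq0,
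\]
where $\pi$ and $\sigma$ are irreducible representations of $G_{n+k}$ and $G_n$.

For $k=1$ this space has dimension at most one \cite{AG,SZ}. Gan, Gross and Prasad \cite{GGP} conjectured that, for representations of Arthur type, it is non-zero exactly when the A-parameters are \emph{relevant}. The $p$-adic case is due to Gurevich \cite{Gu} and Chan \cite{Ch1}; see \cite{Ch2,Pa} for extensions. Over Archimedean fields, C.~Chen and R.~Chen \cite[Thm.~1.1]{CC} defined relevance for all unitary representations and proved that a non-zero period implies it. Their key input is a theorem of Gourevitch--Sayag--Karshon \cite{GS}. Boisseau \cite{Bo} constructed the period whenever the Speh factors can be matched so that their lengths differ by one, and this completed the proof of the conjecture.

For $k\geq2$ we know of no earlier criterion. The Rankin--Selberg models of higher corank treated in \cite{CC} involve a unipotent group with a generic character, and they reduce to $k=1$. The present problem is different: its multiplicities are often infinite. A map $\pi\to\sigma$ need not factor through irreducible representations of the intermediate groups, so the theorem of \cite{CC} cannot simply be iterated. The problem is also different from the decomposition of the restricted Hilbert space, for which see \cite{Ve}.

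Our first result removes both the corank one hypothesis and the unitarity hypothesis from the theorem of Chen--Chen. Let $\nu=|\det|_F$, and let $\D$ be the set of irreducible essentially square-integrable representations of the groups $G_r$, $r\geq1$. The Langlands parameter of an irreducible $\pi$ is a finite multiset in $\D$, whose members we call the \emph{entries} of $\pi$. Let $m(\rho,\pi)$ be the multiplicity of $\rho\in\D$ as an entry, and put
\[
m^{[k]}(\rho,\pi)=\min_{0\leq i\leq k}m\bigl(\rho\nu^{i-k/2},\pi\bigr).
\]

\begin{Thm}\label{T:A}
Let $k\geq1$, and let $\pi$ and $\sigma$ be any irreducible representations of $G_{n+k}$ and $G_n$. If $\Hom_{G_n}(\pi,\sigma)\neq0$, then
\begin{equation}\label{E:ineq}
m^{[k]}(\rho,\pi)\leq m(\rho,\sigma)\quad\text{and}\quad m^{[k]}(\rho,\sigma)\leq m(\rho,\pi)\qquad\text{for all }\rho\in\D.
\end{equation}
\end{Thm}

The second result says that \eqref{E:ineq} is the whole answer for unitary representations. We prove it for the larger class of representations of \emph{weak Arthur type}, recalled in Section~\ref{S:vogan}. Such a representation $\pi$ is described by partitions $\lambda(\pi;\delta,c)$, indexed by unitary $\delta\in\D$ and $c\in\R/\Z$. The parts are the lengths of those Speh factors of $\pi$ which are built from $\delta$ and have their exponents in $c$.

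\begin{Thm}\label{T:B}
Let $k\geq1$, and let $\pi$ and $\sigma$ be irreducible representations of $G_{n+k}$ and $G_n$ that are unitary, or more generally of weak Arthur type. The following are equivalent.
\begin{enumerate}
\item $\Hom_{G_n}(\pi,\sigma)\neq0$.
\item The inequalities \eqref{E:ineq} hold.
\item $\pi$ and $\sigma$ are \emph{$k$-relevant}, that is,
\begin{equation}\label{E:rel}
\bigl|\lambda_j(\pi;\delta,c)-\lambda_j(\sigma;\delta,c+\tfrac k2)\bigr|\leq k\qquad\text{for all }\delta,\ c\text{ and }j\geq1.
\end{equation}
\item There are irreducible representations $\tau_t$ of $G_{n+k-t}$, $0\leq t\leq k$, with $\tau_0=\pi$, $\tau_k=\sigma$ and $\Hom_{G_{n+k-t}}(\tau_{t-1},\tau_t)\neq0$ for $1\leq t\leq k$.
\end{enumerate}
If $\pi$ and $\sigma$ are unitary, the $\tau_t$ can be chosen unitary. If $k\geq2$ and these conditions hold, then $\Hom_{G_n}(\pi,\sigma)$ is infinite-dimensional, unless each pair of parts in \eqref{E:rel} either is $(0,0)$ or has difference exactly $\pm k$.
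\end{Thm}

For $k=1$ and unitary representations, $k$-relevance is the relevance of \cite{CC} (Remark~\ref{R:CC}). Taking for $\sigma$ the trivial representation $1_n$ in \eqref{E:rel} gives the following classification.

\begin{Cor}
Let $n>k$. An irreducible unitary representation of $G_{n+k}$ has a non-zero $G_n$-invariant functional if and only if it has the form $1_d\times\pi'$, where $d\in\{n-k,n-k+2,\dots,n+k\}$ and every Speh factor of $\pi'$ has length at most $k$.
\end{Cor}

Two questions are not settled here. We do not compute the dimension in the exceptional case at the end of Theorem~\ref{T:B}. We also give no necessary and sufficient criterion for arbitrary irreducible representations. For those, \eqref{E:ineq} is not sufficient, as one sees by taking $\sigma$ generic and $\pi$ finite-dimensional with very regular highest weight.

As in \cite{Ch1,CC}, we remove extreme entries one at a time and put auxiliary characters in their place. We do this in a Fourier--Jacobi model with $k$ Weil representations, where it amounts to multiplying a distribution by a semi-invariant function. The annihilator variety theorem of \cite{GS} is replaced by a divisibility property of the Capelli determinant, a variant of a result of Oshima \cite{Os}. The proofs do not use the main theorems of \cite{CC} or \cite{Bo}.

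Section~\ref{S:prep} contains a vanishing lemma and the divisibility property. Section~\ref{S:vogan} treats the combinatorics of $k$-relevance. Section~\ref{S:orbit} carries out the orbit analysis, and Section~\ref{S:proof} proves the two theorems.

\subsection*{Notations}
Representations are smooth Fr\'echet representations of moderate growth. Those of finite length are Casselman--Wallach representations. Maps are continuous and tensor products are completed. For $\sigma$ irreducible, we identify $\Hom_{G_n}(\Pi,\sigma)$ with the space of invariant pairings between $\Pi$ and $\sigma^\vee$. The group $G_0$ is trivial.

The symbol $\times$ denotes normalized induction from the block upper triangular parabolic subgroup $P=P_{r,n-r}$, with modulus character $\Delta_P$. Frobenius reciprocity \cite[Thm.~6.8]{CS} identifies invariant functionals on $(\tau\times\Pi)\otimes V$ with functionals $T$ on $(\tau\boxtimes\Pi)\otimes V$ such that
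\begin{equation}\label{E:frob}
T(p\cdot w)=\Delta_P(p)^{1/2}\,T(w)\qquad(p\in P).
\end{equation}
Let $\omega_n^k$ be the Schwartz space of $\Mat_{k,n}(F)$ with the action $(g\varphi)(X)=\nu(g)^{k/2}\varphi(Xg)$. Let $\Pol^j_{k,r}$ be the space of complex homogeneous polynomials of degree $j$ on the real vector space $\Mat_{k,r}(F)$. The group $G_r$ acts on it by right translation.

\section{Preparations for the proof}\label{S:prep}

\subsection{Langlands parameters}
To $\rho\in\D$ we attach complex numbers $a=a(\rho)$ and $b=b(\rho)$, with $a-b\in\Z$, as follows.
\begin{itemize}
\item If $F=\C$, then $\rho(z)=z^a\bar z^b$.
\item If $F=\R$ and $\rho$ is $|\cdot|^a$ or $|\cdot|^a\sgn$, then $b=a$.
\item If $F=\R$ and $\rho$ is a representation of $G_2$, then its infinitesimal character is $\{a,b\}$ with $a-b>0$. This determines $\rho$. Its lowest $\mathrm{SO}(2)$-weights are $\pm(a-b+1)$.
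\end{itemize}
Twisting by $\nu^s$ adds $s$ to both numbers. Passing to $\rho^\vee$ replaces $(a,b)$ by $(-a,-b)$ if $F=\C$, and by $(-b,-a)$ if $F=\R$.

Let $\g=\mathfrak{gl}_n(\C)$. It acts on representations of $G_n$ as the complexified Lie algebra if $F=\R$, and as the holomorphic factor of the complexified Lie algebra if $F=\C$. The infinitesimal character $\Inf(\pi)$ of an irreducible $\pi$ with respect to $\g$ is a multiset of $n$ numbers. It consists of $a(\rho)$ for each entry $\rho$, together with $b(\rho)$ for each entry that is a representation of $G_2$.

The standard module of a multiset $\phi$ in $\D$ is the product of its members in order of decreasing $\RE(a+b)$. It has a unique irreducible quotient $L(\phi)$. This occurs in it once, and is also the unique irreducible subrepresentation of the product in the opposite order. For $\rho\in\D$ we put
\[
\Speh(\rho,d)=L\bigl(\rho\nu^{(d-1)/2}+\rho\nu^{(d-3)/2}+\dots+\rho\nu^{-(d-1)/2}\bigr),
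\]
and call $d$ its length. We use three known facts.
\begin{itemize}
\item[(F1)] If $\rho\times\rho'$ is reducible, then $a(\rho')-a(\rho)$ and $b(\rho')-b(\rho)$ are non-zero integers of the same sign \cite[Thm.~6.2]{JL}, \cite[Thm.~10b]{Mo}. If it is irreducible, it is isomorphic to $\rho'\times\rho$.
\item[(F2)] $L(\phi+\phi')$ is a subquotient of $L(\phi)\times L(\phi')$ \cite{Ta}, \cite[\S7, U(4)]{BR}.
\item[(F3)] If $\rho$ is a character, then $\Speh(\rho,d)=\rho\circ\det$. Otherwise $\Speh(\rho,d)$ is a subquotient of $\chi_1\times\chi_2$, for two characters $\chi_1,\chi_2$ of $G_d$ \cite{SS}, \cite[\S2]{GSS}.
\end{itemize}
In (F3), a comparison of infinitesimal characters shows that the strings $\Inf(\chi_1)$ and $\Inf(\chi_2)$ have midpoints $a(\rho)$ and $b(\rho)$, in some order.

\begin{Lem}\label{L:std}
\begin{enumerate}
\item If no $\rho'\in\phi$ has $a(\rho')-a(\rho)\in\Z_{>0}$, then $L(\rho+\phi)$ is the unique irreducible quotient of $\rho\times L(\phi)$.
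\item If $a(\rho)-a(\rho')\notin\Z$ for all $\rho\in\phi$ and $\rho'\in\phi'$, then $L(\phi)\times L(\phi')\simeq L(\phi+\phi')$.
\end{enumerate}
\end{Lem}

\begin{proof}
In both cases (F1) allows us to reorder the product of the two standard modules into the standard module of the sum. This proves (1). In case (2), the same argument embeds $L(\phi)\times L(\phi')$ in the product taken in the opposite order. Hence $L(\phi+\phi')$ is both its unique irreducible quotient and its unique irreducible subrepresentation. Since it occurs only once, the claim follows.
\end{proof}

Define a partial order on $\D$ by writing $\rho'\succeq\rho$ if one of the following holds:
\[
a(\rho')-a(\rho)\in\tfrac12\Z_{>0};\qquad a(\rho')=a(\rho)\text{ and }b(\rho')-b(\rho)>0;\qquad\rho'=\rho.
\]
This order is invariant under twisting by $\nu^s$.

Let $\Lambda\subset\C$ be countable. A finite family of characters $\xi_i$ of $G_1$ is \emph{free from $\Lambda$} if the numbers $a(\xi_i)$ are distinct modulo $\frac12\Z$ and lie outside $\Lambda+\frac12\Z$.

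\subsection{A vanishing lemma and the Capelli determinant}

\begin{Lem}\label{L:van}
Let $\sigma$ be an irreducible representation of $G_n$, let $\rho\in\D$ be a representation of $G_r$, and let $Y$ be any representation of $G_{n-r}$. If no entry of $\sigma$ is $\succeq\rho$, then for all $j$ and $k$,
\[
\Hom_{G_n}\bigl((\rho\otimes\Pol^j_{k,r})\times Y,\ \sigma\bigr)=0.
\]
\end{Lem}

\begin{proof}
Suppose not. Then $\Hom_{G_n}(\tau\times Y,\sigma)\neq0$ for some irreducible subquotient $\tau$ of $\rho\otimes\Pol^j_{k,r}$.

Let $J$ be the normalized Jacquet module, with respect to $P_{r,n-r}$, of the Harish-Chandra module of $\sigma^\vee$. It has finite length \cite{HS}. Apply \eqref{E:frob} and fix a suitable vector of $Y$. This gives a non-zero map of $(\mathfrak{gl}_r,K)$-modules from $J$ to the Harish-Chandra module of $\tau^\vee$. So the largest quotient of $J$ that is a multiple of $\tau^\vee$ for the first factor is non-zero. Any irreducible quotient of it has the form $\tau^\vee\boxtimes\sigma_1^\vee$. By Casselman's Frobenius reciprocity, $\sigma$ is a quotient of $\tau\times\sigma_1$. Let $\rho'$ be the first factor of the standard module of $\tau$. Then $\sigma$ is a quotient of $\rho'\times\sigma_0$ for some irreducible $\sigma_0$.

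We claim that $\rho'\succeq\rho$. This is clear for $r=1$. For $r=2$, write $a=a(\rho)$ and $b=b(\rho)$. The weights of $\Pol^j_{k,2}$ are non-negative, so $\Inf(\tau)=\{a+i,b+i'\}$ with $i,i'\in\Z_{\geq0}$. The number $a(\rho')$ is the larger of these two. If it exceeds $a$, the claim holds. Otherwise $i=0$, and either $\rho'$ is a character with $b(\rho')=a>b$, or $\rho'=\tau$ and $b(\rho')=b+i'$. The claim holds in both cases.

By the claim and the hypothesis, $\Inf(\sigma)$ does not meet $a(\rho')+\Z_{>0}$. Hence neither does $\Inf(\sigma_0)$. Lemma~\ref{L:std}(1) now shows that $\rho'$ is an entry of $\sigma$, a contradiction.
\end{proof}

Let $C(u)\in Z(\g)[u]$ be the Capelli determinant. It is normalized to act as $\prod_i(u-x_i)$ on a module with infinitesimal character $\{x_1,\dots,x_n\}$. The next proposition is an analogue, for the Weil representation, of a special case of Oshima's description of annihilators by elementary divisors \cite{Os}.

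\begin{Prop}\label{P:cap}
Let $\pi$ and $\sigma$ be irreducible representations of $G_n$ such that $\Hom_{G_n}(\pi\otimes\omega_n^k,\sigma)\neq0$. For every $\rho\in\D$, the number $a(\rho)$ occurs in $\Inf(\sigma)$ at least $m^{[k]}(\rho,\pi)$ times.
\end{Prop}

\begin{proof}
Put $m=m^{[k]}(\rho,\pi)$. By (F2) and (F3), $\pi$ is a subquotient of a product $I=\chi_1\times\dots\times\chi_t$ of characters $\chi_i$ of groups $G_{d_i}$. Among these are $m$ characters with $d_i=k+1$ for which the midpoint $c_i$ of the string $\Inf(\chi_i)$ equals $a(\rho)$. Let $E$ be the set of these $m$ indices. We now let $c=(c_1,\dots,c_t)$ vary in $\C^t$.

Let $\mathbb A$ be the algebra of polynomial differential operators on $\Mat_{k,n}(\C)$. The action of $\g$ on $\omega_n^k$ is by elements of $\mathbb A$, so the diagonal action gives a homomorphism $\iota:U(\g)\to U(\g)\otimes\mathbb A$. Divide with remainder:
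\[
\iota(C(u))=Q(u,c)\prod_{i\in E}(u-c_i)+\sum_{h<m}\sum_\alpha u^h\,X_{h,\alpha}(c)\otimes D_\alpha .
\]
Here the $D_\alpha\in\mathbb A$ are linearly independent, and the finitely many elements $X_{h,\alpha}(c)\in U(\g)$ depend polynomially on $c$. We claim that they annihilate $I$.

On the open Bruhat cell, $X_{h,\alpha}(c)$ acts on $I$ by a differential operator with polynomial coefficients. This operator depends polynomially on $c$, and its order is bounded independently of $c$. For a Zariski dense set of $c$, the same formulas give the action of $\g$ on a very ample line bundle over the complex flag variety, whose sections generate all jets up to that order. These sections form an irreducible finite-dimensional module $V_c$, with the same infinitesimal character as $I$. Its highest weight $\lambda$ is constant on each block.

By Pieri's rule, applied $k$ times, every highest weight $\mu$ in $V_c\otimes\C[\Mat_{k,n}]$ satisfies $\lambda_p\leq\mu_p$ for all $p$, and $\mu_p\leq\lambda_{p-k}$ for $p>k$. If $p$ is the last index of a block of size $k+1$, this gives $\mu_p=\lambda_p$. The corresponding member of the infinitesimal character is $c_i-k/2$, and the twist by $\nu^{k/2}$ turns it into $c_i$. Thus $\prod_{i\in E}(u-c_i)$ divides the action of $\iota(C(u))$ on $V_c\otimes\C[\Mat_{k,n}]$, and the remainder acts there by zero.

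Since $\mathbb A$ acts faithfully on polynomials, each $X_{h,\alpha}(c)$ annihilates $V_c$. By the condition on jets, it acts by the zero differential operator. By Zariski density this holds for all $c$, which proves the claim.

Return to the original value of $c$. The remainder annihilates $\pi\otimes\omega_n^k$, so $C(u)$ acts on this space by a multiple of $(u-a(\rho))^m$. A non-zero map to $\sigma$ then shows that $(u-a(\rho))^m$ divides $\prod_{x\in\Inf(\sigma)}(u-x)$.
\end{proof}

\section{Vogan's classification and $k$-relevance}\label{S:vogan}

\subsection{Building blocks}
Following \cite{Bo}, a representation is of \emph{weak Arthur type} if it is a product of factors
\[
\Speh(\delta,d)\nu^s,\qquad\delta\in\D\text{ unitary},\quad d\geq1,\quad-\tfrac12<s<\tfrac12.
\]
By Vogan's classification \cite{Vo,Ta}, the irreducible unitary representations are exactly the products whose multiset of triples $(\delta,d,s)$ is stable under $s\mapsto-s$. Any product of weak Arthur type can be completed to such a product. It is therefore irreducible and independent of the order of the factors. By (F2), its entries are those of its factors.

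The entries of $\Speh(\delta,d)\nu^s$ are the $\delta\nu^e$, where $e$ runs through the $d$ elements nearest to $0$ of the coset $c=s+\frac{d-1}2+\Z$. Call this set of exponents $B(c,d)$, and put $B(c,0)=\emptyset$. The lengths that can occur with a given $c$ are all $d\geq1$ if $2c\notin\Z$, and all $d\geq1$ with $d\equiv2c+1\pmod2$ if $2c\in\Z$. The pair $(c,d)$ determines $s$.

\begin{Def}
For $\pi$ of weak Arthur type, $\lambda(\pi;\delta,c)$ is the partition formed by the lengths of the factors of $\pi$ with the given $\delta$ and $c$. Its parts are written in decreasing order and continued by zeros.
\end{Def}

Every finitely supported family of partitions that obeys the parity condition comes from a unique $\pi$. This $\pi$ is unitary if and only if $\lambda(\pi;\delta,c)=\lambda(\pi;\delta,-c)$ for all $\delta$ and $c$.

\subsection{Relevance in corank $k$}

\begin{Lem}\label{L:comb}
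For representations of weak Arthur type, \eqref{E:ineq} is equivalent to \eqref{E:rel}.
\end{Lem}

\begin{proof}
For fixed $c$ the sets $B(c,d)$ are nested. So for $e\in c$ we have $m(\delta\nu^e,\pi)\geq j$ if and only if $e\in B(c,\lambda_j(\pi;\delta,c))$. Moreover, the numbers $e-\frac k2,e-\frac k2+1,\dots,e+\frac k2$ all lie in $B(c,d)$ if and only if $e\in B(c+\frac k2,\max(d-k,0))$. The first inequality of \eqref{E:ineq} therefore says that
\[
\lambda_j(\pi;\delta,c)-k\leq\lambda_j(\sigma;\delta,c+\tfrac k2)\qquad\text{for all }\delta,c,j.
\]
The second is the same statement with $\pi$ and $\sigma$ exchanged.
\end{proof}

\begin{Rmk}\label{R:CC}
Let $k=1$. Matching the two parts in \eqref{E:rel} arranges the factors of $\pi$ and $\sigma$ in pairs of the following two kinds, with one member in each representation:
\begin{equation}\label{E:pairs}
\{S,\ S^-\},\qquad\{S,\ S\nu^{-1/2}\}.
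\end{equation}
Here $S=\Speh(\delta,d)\nu^s$ and $S^-=\Speh(\delta,d-1)\nu^s$, and $S^-$ is omitted when $d=1$. Indeed, the two cosets differ by $\frac12$. So the twists agree when the lengths differ by one, and they differ by $\frac12$ when the lengths agree. Conversely, any such pairing gives \eqref{E:rel}.

For unitary representations the matching is compatible with $c\mapsto-c$. It is then the decomposition in \cite[Def.~3.1]{CC}, where pairs of the second kind correspond to the operator $D$ on complementary series.
\end{Rmk}

\begin{Lem}\label{L:chain}
Let $\pi$ and $\sigma$ be $k$-relevant representations of $G_{n+k}$ and $G_n$ of weak Arthur type. There are representations $\tau_t$ of $G_{n+k-t}$ of weak Arthur type, with $\tau_0=\pi$ and $\tau_k=\sigma$, such that consecutive ones are $1$-relevant. They can be chosen unitary if $\pi$ and $\sigma$ are unitary.

Suppose that $k\geq2$ and that some pair of parts $(d,d')\neq(0,0)$ in \eqref{E:rel} has $|d-d'|<k$. Then infinitely many central characters are possible for $\tau_1$.
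\end{Lem}

\begin{proof}
For each $(\delta,c,j)$ write $d=\lambda_j(\pi;\delta,c)$ and $d'=\lambda_j(\sigma;\delta,c+\frac k2)$. Define $\tau_t^\circ$ by
\[
\lambda_j(\tau_t^\circ;\delta,c+\tfrac t2)=\max\bigl(d-t,\ d'-(k-t),\ 0\bigr).
\]
These numbers decrease with $j$ and obey the parity condition. They are symmetric under change of sign of the coset if $\pi$ and $\sigma$ are unitary. They change by at most $1$ when $t$ increases by $1$. Since $|d-d'|\leq k$, we have $\tau_0^\circ=\pi$, $\tau_k^\circ=\sigma$, and
\begin{equation}\label{E:convex}
\max\bigl(d-t,\ d'-(k-t),\ 0\bigr)\leq\frac{(k-t)d+td'}{k}.
\end{equation}
Multiply \eqref{E:convex} by the rank of the group of $\delta$ and sum over $(\delta,c,j)$. This shows that $\tau_t^\circ$ is a representation of a group of rank at most $n+k-t$.

For $0<t<k$ choose distinct unitary characters $\chi_t$ of $G_1$ that do not occur as a $\delta$ in $\pi$ or $\sigma$. Put $\tau_t=\tau_t^\circ\times\chi_t\times\dots\times\chi_t$, with as many copies as are needed to reach rank $n+k-t$. This adds only parts equal to $1$, matched with parts equal to $0$. So consecutive terms remain $1$-relevant.

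Under the last hypothesis of the lemma, \eqref{E:convex} is strict for $t=1$ and the given pair. Then $\chi_1$ occurs in $\tau_1$, and we can vary it.
\end{proof}

\section{Orbit analysis and Fourier--Jacobi models}\label{S:orbit}

\subsection{The model and its symmetries}
For representations $\Pi,\Pi'$ of $G_n$ of finite length, put
\[
\B_k(\Pi,\Pi')=\Hom_{G_n}(\Pi\otimes\Pi'\otimes\omega_n^k,\C).
\]
This is symmetric in $\Pi$ and $\Pi'$. For irreducible $\pi$ and $\sigma$, write $\pi\sim_k\sigma$ if $\B_k(\pi,\sigma^\vee)\neq0$.

Let $\theta(g)=w\,{}^tg^{-1}w^{-1}$, where $w$ is the antidiagonal permutation matrix. Then $\pi^\theta\simeq\pi^\vee$ for irreducible $\pi$, and $(\Pi_1\times\Pi_2)^\theta\simeq\Pi_2^\theta\times\Pi_1^\theta$. The Fourier transform gives $(\omega_n^k)^\theta\simeq\omega_n^k$. Hence $\B_k(\Pi,\Pi')\simeq\B_k(\Pi^\theta,\Pi'^\theta)$, and
\begin{equation}\label{E:sym}
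\pi\sim_k\sigma\iff\pi^\vee\sim_k\sigma^\vee\iff\sigma\sim_k\pi.
\end{equation}

Let $\tau$ be a representation of $G_r$ and $P=P_{r,n-r}$. By \eqref{E:frob}, an element of $\B_k(\tau\times\Pi,\Pi')$ is a $P$-equivariant tempered distribution $T$ on $\Mat_{k,n}(F)$, with values in the dual of $\tau\otimes\Pi\otimes\Pi'$. Write $X=(X_1,X_2)$, where $X_1$ consists of the first $r$ columns. The group $P$ acts by
\[
(X_1,X_2)\begin{pmatrix}g_1&u\\0&g_2\end{pmatrix}=(X_1g_1,\ X_1u+X_2g_2).
\]
In particular it preserves the subspace $Z=\{X_1=0\}$.

\subsection{Replacing an entry}

\begin{Lem}\label{L:supp}
Let $\rho\in\D$, and let $\sigma$ be irreducible with no entry $\succeq\rho\nu^{k/2}$. Then no non-zero $T\in\B_k(\rho\times\Pi,\sigma^\vee)$ is supported on $Z$.
\end{Lem}

\begin{proof}
Let $\mathcal S_j\subset\omega_n^k$ be the space of functions vanishing to order at least $j$ along $Z$. A tempered distribution has finite order. So if $T\neq0$ is supported on $Z$, there is a $j$ such that $T$ vanishes on $\mathcal S_{j+1}$ but not on $\mathcal S_j$. The unipotent radical of $P$ acts trivially on
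\[
\mathcal S_j/\mathcal S_{j+1}\simeq\bigl(\nu^{k/2}\Pol^j_{k,r}\bigr)\boxtimes\omega_{n-r}^k .
\]
By \eqref{E:frob} we obtain a non-zero map $(\rho\nu^{k/2}\otimes\Pol^j_{k,r})\times(\Pi\otimes\omega_{n-r}^k)\to\sigma$. This contradicts Lemma~\ref{L:van}.
\end{proof}

\begin{Prop}\label{P:replace}
Let $\rho\in\D$ be a representation of $G_r$, and let $\sigma$ be irreducible with no entry $\succeq\rho\nu^{k/2}$. Suppose that $\B_k(\rho\times\Pi,\sigma^\vee)\neq0$. For every countable $\Lambda\subset\C$ there is a product $\Xi$ of $r$ characters of $G_1$, free from $\Lambda$, such that $\B_k(\Xi\times\Pi,\sigma^\vee)\neq0$.
\end{Prop}

\begin{proof}
Take a non-zero $T$. By Lemma~\ref{L:supp}, it is not supported on $Z$.

\emph{Case 1: $r=1$.} Here $X_1$ is a vector $x\in F^k$. Let $\|x\|$ be its Euclidean length if $F=\R$, and the square of that length if $F=\C$. Then $\|xt\|=|t|_F\|x\|$.

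Let $J$ bound the order of $T$. Then $T$ extends, with the same equivariance, to functions of class $C^J$ whose derivatives up to order $J$ decrease rapidly. For $\RE s$ large we may therefore define $T_s=\|x\|^sT$. It is non-zero, because $\|x\|^s$ is smooth and invertible outside $Z$. The semi-invariance of $\|x\|$ shows that $T_s$ satisfies \eqref{E:frob} with $\rho\nu^s$ in place of $\rho$. Choose $s$ so that $\Xi=\rho\nu^s$ is free from $\Lambda$.

\emph{Case 2: $r=2$.} Then $F=\R$. Put $a=a(\rho)$ and $l=a-b(\rho)$. Let $f_0\in\rho$ be a non-zero vector of $\mathrm{SO}(2)$-weight $l+1$; it is killed by the lowering operator. Since $f_0$ generates $\rho$ and $G_2$ preserves $Z$, the distribution $T(f_0\otimes\cdot)$ is not supported on $Z$. So for some $i$ it is non-zero on the open set where the $i$-th row $(x_{i1},x_{i2})$ of $X_1$ is non-zero.

Let $q$ be the one of the two linear forms $x_{i1}\pm\sqrt{-1}\,x_{i2}$ which has weight $-1$. It is killed by the lowering operator, and it has no zero on that open set. Multiplication $\Pol^l_{k,2}\otimes\omega_n^k\to\omega_n^k$ is $P$-equivariant. Composing with $T$ gives an element
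\[
T'\in\B_k\bigl((\rho\otimes\Pol^l_{k,2})\times\Pi,\ \sigma^\vee\bigr)\quad\text{with}\quad T'(f_0\otimes q^l\otimes\cdot)\neq0.
\]
The vector $f_0\otimes q^l$ has weight $1$ and is killed by the lowering operator. A positive scalar $t$ acts on it by $t^{2a}$. It therefore generates a copy of the limit of discrete series $\chi_1\times\chi_2$, where $\chi_1=|\cdot|^a$ and $\chi_2=|\cdot|^a\sgn$. Thus $\B_k(\chi_1\times\chi_2\times\Pi,\sigma^\vee)\neq0$.

Both $\chi_i$ are $\succeq\rho$, so $\sigma$ has no entry $\succeq\chi_i\nu^{k/2}$. By Case 1 we can replace $\chi_1$ by a character $\xi_1$ free from $\Lambda\cup\{a\}$. By (F1), $\xi_1\times\chi_2\simeq\chi_2\times\xi_1$. A second application of Case 1 replaces $\chi_2$ by a character free from $\Lambda\cup\{a(\xi_1)\}$.
\end{proof}

\subsection{Comparison with restriction}
In this subsection we use that the upper left and lower right embeddings of $G_n$ in $G_{n+k}$ are conjugate.

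\begin{Lem}\label{L:toFJ}
Let $\pi$ and $\sigma$ be irreducible representations of $G_{n+k}$ and $G_n$ with $\Hom_{G_n}(\pi,\sigma)\neq0$. Then $\B_k(\nu^s\times\sigma^\vee,\pi)\neq0$ whenever $\RE s$ is large, where $\nu^s$ is regarded as a character of $G_k$.
\end{Lem}

\begin{proof}
Let $T_0\neq0$ be a pairing between $\pi$ and $\sigma^\vee$ which is invariant under the lower right $G_n$. For $X=(X_1,X_2)\in\Mat_{k,n+k}(F)$ with $X_1$ invertible, let $p_X=\left(\begin{smallmatrix}X_1&X_2\\0&I_n\end{smallmatrix}\right)$. Define
\[
T(v'\otimes v\otimes\varphi)=\int\varphi(X)\,T_0\bigl(\pi(p_X)v,v'\bigr)\,|\det X_1|_F^{\,s-(n+k)/2}\,dX .
\]
By moderate growth, this converges and is continuous for $\RE s$ large. It is non-zero, as one sees by letting $\varphi$ approach the Dirac mass at $(I_k,0)$.

For $p\in P_{k,n}$ with diagonal blocks $g_1,g_2$, we have $p_Xp=\diag(I_k,g_2)\,p_{Xp}$. A change of variables shows that the action of $p$, including the character $\nu^s(g_1)$, multiplies $T$ by $\nu(g_1)^{n/2}\nu(g_2)^{-k/2}$. This is $\Delta_P(p)^{1/2}$, so \eqref{E:frob} holds.
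\end{proof}

In corank one we also need to pass in the opposite direction; compare \cite[\S4.1]{CC}.

\begin{Lem}\label{L:fromFJ}
Let $\xi$ be a character of $G_1$ and let $\Pi$ be a representation of $G_n$ of finite length. Let $\sigma$ be irreducible with no entry $\succeq\xi\nu^{1/2}$.
\begin{enumerate}
\item If $\sigma$ is a representation of $G_{n+1}$ and $\B_1(\xi\times\Pi,\sigma^\vee)\neq0$, then there is a non-zero $G_n$-invariant pairing between $\Pi$ and $\sigma^\vee$.
\item If $\sigma$ is a representation of $G_n$ and $\Hom_{G_n}(\xi\times\Pi,\sigma)\neq0$, then $\B_1(\Pi,\sigma^\vee)\neq0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) By Lemma~\ref{L:supp}, the distribution is non-zero on the complement of $Z$. This complement is the $P_{1,n}$-orbit of $(1,0,\dots,0)$, and the stabilizer is $G_n$. Frobenius reciprocity for this orbit gives the pairing. The characters match by the computation in Lemma~\ref{L:toFJ}.

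(2) Realize $\xi\times\Pi$ on sections over $\mathbb P^n(F)$, and consider the closed $G_n$-orbit $\mathbb P^{n-1}(F)$. The Schwartz sections over its complement $F^n$ form the representation $\Pi\otimes(\omega_n^1)^\theta\simeq\Pi\otimes\omega_n^1$. A map to $\sigma$ that vanishes on them has finite order along the closed orbit. By Borel's lemma \cite[Prop.~8.2, 8.3]{CS}, the graded pieces of the jets along that orbit are
\[
(\xi\nu^{1/2}\otimes\Pol^j_{1,1})\times\Pi|_{G_{n-1}},\qquad j\geq0.
\]
By Lemma~\ref{L:van}, none of these has a non-zero map to $\sigma$. So a non-zero map $\xi\times\Pi\to\sigma$ is non-zero on $\Pi\otimes\omega_n^1$.
\end{proof}

\subsection{Adding a factor}

\begin{Lem}\label{L:add}
Let $\pi,\sigma,\tau$ be irreducible and suppose that $\pi\sim_1\sigma$. Then
\[
\B_1\bigl(\tau\times\pi,\ \tau^\vee\nu^{-1/2}\times\sigma^\vee\bigr)\neq0\quad\text{and}\quad\B_1\bigl(\tau\nu^{1/2}\times\sigma,\ \pi^\vee\times\tau^\vee\bigr)\neq0.
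\]
\end{Lem}

\begin{proof}
Take a non-zero $T_1\in\B_1(\pi,\sigma^\vee)$, and let $K$ be the standard maximal compact subgroup. For $z\in\C$, $f\in\tau\nu^z\times\pi$ and $f'\in\tau^\vee\nu^{-z-1/2}\times\sigma^\vee$, put
\[
T(f\otimes f'\otimes\varphi)=\int_KT_1\bigl(\langle f(\kappa),f'(\kappa)\rangle\otimes(\kappa\varphi)|_Z\bigr)\,d\kappa .
\]
The bracket pairs $\tau$ with $\tau^\vee$. As a function on the whole group, the integrand transforms by $\Delta_P$ under left translation by $P$. So $T$ is invariant. It is non-zero, as one sees by taking $f$ supported near the base point of the Grassmannian. The case $z=0$ is the first assertion.

In the compact picture, $T$ does not depend on $z$. Compose it with the standard intertwining operator
\[
\sigma^\vee\times\tau^\vee\nu^{-z-1/2}\longrightarrow\tau^\vee\nu^{-z-1/2}\times\sigma^\vee .
\]
This operator is meromorphic in $z$ \cite[Thm.~10.1.6]{Wa}. By Lemma~\ref{L:std}(2), it is an isomorphism for all but countably many $z$. We obtain a non-zero meromorphic family of invariant functionals. Its leading Laurent coefficient at $z=0$ is continuous and invariant, by the Banach--Steinhaus theorem. Hence
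\[
\B_1\bigl(\tau\times\pi,\ \sigma^\vee\times\tau^\vee\nu^{-1/2}\bigr)\neq0.
\]
Applying $\theta$ and exchanging the two arguments gives the second assertion.
\end{proof}

\section{Proof of the main theorems}\label{S:proof}

\subsection{Period implies relevance}

\begin{Prop}\label{P:FJ}
If $\pi$ and $\sigma$ are irreducible representations of the same group and $\pi\sim_k\sigma$, then \eqref{E:ineq} holds.
\end{Prop}

\begin{proof}
By \eqref{E:sym} it suffices to fix $\rho_0\in\D$ and prove that $m^{[k]}(\rho_0,\pi)\leq m(\rho_0,\sigma)$. Put $a_0=a(\rho_0)$ and $\Lambda_0=a_0+\frac12\Z$.

\emph{Step 1: removing large entries.} Consider the entries $\rho$ with $a(\rho)\in\Lambda_0$. Call such an entry of $\pi$ \emph{excessive} if it is not $\preceq\rho_0\nu^{k/2}$. Call such an entry of $\sigma$ excessive if it is not $\preceq\rho_0$. Removing excessive entries changes neither $m^{[k]}(\rho_0,\pi)$ nor $m(\rho_0,\sigma)$.

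Suppose there are excessive entries. Choose one, say $\rho$, that is maximal for $\succeq$ among those of both representations. No entry strictly above $\rho$ is then excessive. This has two consequences.
\begin{itemize}
\item The representation containing $\rho$ has no entry $\rho'$ with $a(\rho')-a(\rho)\in\Z_{>0}$. Otherwise $\rho\preceq\rho'$ would show that $\rho$ is not excessive.
\item The other representation has no entry $\rho'\succeq\rho\nu^{k/2}$. If $\rho$ belongs to $\pi$, such an entry would give $\rho\preceq\rho'\preceq\rho_0\preceq\rho_0\nu^{k/2}$. If $\rho$ belongs to $\sigma$, it would give $\rho\nu^{k/2}\preceq\rho'\preceq\rho_0\nu^{k/2}$. In both cases $\rho$ would not be excessive.
\end{itemize}
By the first point and Lemma~\ref{L:std}(1), the representation containing $\rho$ is a quotient of $\rho\times\Pi$, where $\Pi$ is the irreducible representation with the remaining entries. By the second point and \eqref{E:sym}, Proposition~\ref{P:replace} applies. It allows us to replace this representation by $\Xi\times\Pi$ while keeping the relation $\sim_k$. We take $\Xi$ free from $a_0$ and from the numbers $a(\rho')$ of all the present entries. By Lemma~\ref{L:std}(2), $\Xi\times\Pi$ is irreducible, and its entries are those of $\Pi$ together with the new characters. The number of excessive entries has dropped by one. After finitely many steps there are none.

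\emph{Step 2: removing small entries.} Apply Step 1 to $(\pi^\vee,\sigma^\vee,\rho_0^\vee)$, using \eqref{E:sym}, and dualize again. This changes neither of the two multiplicities, and it introduces no entry with $a(\rho)\in\Lambda_0$. We may now assume that every entry $\rho$ of $\sigma$ with $a(\rho)\in\Lambda_0$ satisfies
\[
\rho\preceq\rho_0\quad\text{and}\quad\rho^\vee\preceq\rho_0^\vee .
\]

\emph{Step 3: counting.} Let $\rho$ be an entry of $\sigma$ with $a_0\in\Inf(\rho)$. Then $a(\rho)\in a_0+\Z_{\geq0}$. Since $\rho\preceq\rho_0$, we have $a(\rho)=a_0$, and either $\rho=\rho_0$ or $b(\rho_0)-b(\rho)>0$. In the second case $\rho^\vee$ is strictly above $\rho_0^\vee$, for either field, and this has been excluded. So the multiplicity of $a_0$ in $\Inf(\sigma)$ is exactly $m(\rho_0,\sigma)$. Proposition~\ref{P:cap} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
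Apply Lemma~\ref{L:toFJ}. Choose $s$ so that no entry of the character $\nu^{-s}$ of $G_k$ has its number $a$ congruent modulo $\frac12\Z$ to that of an entry of $\pi$ or $\sigma$. Then $\tilde\sigma=\nu^{-s}\times\sigma$ is irreducible by Lemma~\ref{L:std}(2), and $\pi\sim_k\tilde\sigma$. Proposition~\ref{P:FJ} gives
\[
m^{[k]}(\rho,\pi)\leq m(\rho,\tilde\sigma),\qquad m^{[k]}(\rho,\sigma)\leq m^{[k]}(\rho,\tilde\sigma)\leq m(\rho,\pi).
\]
If $m^{[k]}(\rho,\pi)>0$, then $\rho$ is not one of the added entries, so $m(\rho,\tilde\sigma)=m(\rho,\sigma)$. This proves \eqref{E:ineq}.
\end{proof}

\subsection{Relevance implies period in corank one}
When only pairs of the first kind in \eqref{E:pairs} occur, the next proposition is due to Boisseau \cite{Bo}, who uses residues of zeta integrals. The proof below is different and covers both kinds of pairs.

\begin{Prop}\label{P:one}
Let $\pi$ and $\sigma$ be $1$-relevant representations of $G_{n+1}$ and $G_n$ of weak Arthur type. Then $\Hom_{G_n}(\pi,\sigma)\neq0$.
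\end{Prop}

\begin{proof}
Let $\Lambda$ be the set of numbers $a(\rho)$ for the entries $\rho$ of $\pi$ and $\sigma$. Arrange the factors in pairs as in \eqref{E:pairs}. Any subcollection of these pairs defines representations $\pi'$ and $\sigma'$ of weak Arthur type, possibly of groups of quite different ranks.

\emph{Claim.} There are products $\Xi$ and $\Xi'$ of characters of $G_1$, which together form a family free from $\Lambda$, such that $\Xi\times\pi'\sim_1\Xi'\times\sigma'$.

All these products are irreducible and independent of the order of the factors, by Lemma~\ref{L:std}(2). We argue by induction on the number of pairs. For the empty collection the group is $G_0$ and there is nothing to prove.

Otherwise, choose a factor $S$ of $\pi'$ or $\sigma'$ that contains an entry with the largest value of $\RE a$. By \eqref{E:sym} we may assume that $S$ is a factor of $\pi'$. By the choice of $S$, its partner in $\sigma'$ is $S\nu^{-1/2}$ or $S^-$. Remove this pair and apply the induction hypothesis. We get $\tilde\pi\sim_1\tilde\sigma$, where the auxiliary characters are included in $\tilde\pi$ and $\tilde\sigma$.

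Suppose the partner is $S\nu^{-1/2}$. Apply the first assertion of Lemma~\ref{L:add} to $\tilde\sigma\sim_1\tilde\pi$, with $\tau=S\nu^{-1/2}$. It gives $S\nu^{-1/2}\times\tilde\sigma\sim_1S\times\tilde\pi$, as required.

Suppose the partner is $S^-$. The second assertion of Lemma~\ref{L:add}, with $\tau=S$, gives
\[
\B_1\bigl(S\nu^{1/2}\times\tilde\sigma,\ (S\times\tilde\pi)^\vee\bigr)\neq0.
\]
Let $\rho$ be the entry of $S\nu^{1/2}$ with the largest exponent. The remaining entries are those of $S^-$, so $S\nu^{1/2}$ is a quotient of $\rho\times S^-$. Therefore
\[
\B_1\bigl(\rho\times S^-\times\tilde\sigma,\ (S\times\tilde\pi)^\vee\bigr)\neq0.
\]
No entry of $S\times\tilde\pi$ is $\succeq\rho\nu^{1/2}$. Indeed, $\RE a(\rho\nu^{1/2})$ exceeds by $1$ the largest value of $\RE a$ in $\pi'$, and the auxiliary characters are not comparable with $\rho\nu^{1/2}$. Proposition~\ref{P:replace} now replaces $\rho$ by new characters, which we take free from $\Lambda$ and from the previous auxiliary characters. This proves the claim.

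Apply the claim to the full collection, so that $\Xi\times\pi\sim_1\Xi'\times\sigma$. Comparing ranks shows that $\Xi'$ has one more character than $\Xi$. Write $\Xi'=\xi'\times\Xi_0'$. Then
\[
\B_1\bigl(\xi'^{-1}\times(\Xi_0'\times\sigma)^\vee,\ \Xi\times\pi\bigr)\neq0.
\]
Since the characters are free, Lemma~\ref{L:fromFJ}(1) applies. It gives a non-zero map $\Xi\times\pi\to\Xi_0'\times\sigma$, equivariant for the smaller group. If $\Xi$ is empty, so is $\Xi_0'$, and we are done. Otherwise write $\Xi=\xi\times\Xi_0$. Lemma~\ref{L:fromFJ}(2) gives $\Xi_0\times\pi\sim_1\Xi_0'\times\sigma$. We repeat this until no auxiliary character is left.
\end{proof}

\subsection{Relevance implies period in every corank}

\begin{proof}[Proof of Theorem~\ref{T:B}]
Theorem~\ref{T:A} gives (1)$\Rightarrow$(2), and Lemma~\ref{L:comb} gives (2)$\Leftrightarrow$(3). Lemma~\ref{L:chain} and Proposition~\ref{P:one} give (3)$\Rightarrow$(4), with unitary $\tau_t$ in the unitary case.

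Assume (4). A non-zero map $\tau_{t-1}\to\tau_t$ has dense image, because $\tau_t$ is irreducible. So the composite of $k$ such maps is a non-zero element of $\Hom_{G_n}(\pi,\sigma)$. This proves (4)$\Rightarrow$(1).

Finally, let $k\geq2$. The center of $G_{n+k-1}$ commutes with $G_n$, so it acts on $\Hom_{G_n}(\pi,\sigma)$ by precomposition. The composite above is an eigenvector for this action, and its eigenvalue is the central character of $\tau_1$. Outside the exceptional case, Lemma~\ref{L:chain} provides infinitely many such characters. The corresponding maps are linearly independent, so $\Hom_{G_n}(\pi,\sigma)$ is infinite-dimensional.
\end{proof}

\begin{thebibliography}{GGP}

\bibitem[AG]{AG} A.~Aizenbud and D.~Gourevitch, \emph{Multiplicity one theorem for $(\GL_{n+1}(\R),\GL_n(\R))$}, Selecta Math. (N.S.) 15 (2009).

\bibitem[BR]{BR} A.~I.~Badulescu and D.~Renard, \emph{Unitary dual of $\GL(n)$ at archimedean places and global Jacquet--Langlands correspondence}, Compos. Math. 146 (2010).

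\bibitem[Bo]{Bo} P.~Boisseau, \emph{Residues of Rankin--Selberg Zeta integrals and the split non-tempered Gan--Gross--Prasad conjectures}, arXiv:2511.21798.

\bibitem[Ch1]{Ch1} K.~Y.~Chan, \emph{Restriction for general linear groups: the local non-tempered Gan--Gross--Prasad conjecture (non-Archimedean case)}, J. Reine Angew. Math. 783 (2022).

\bibitem[Ch2]{Ch2} K.~Y.~Chan, \emph{Quotient branching law for $p$-adic $(\GL_{n+1},\GL_n)$ I: generalized Gan--Gross--Prasad relevant pairs}, arXiv:2212.05919.

\bibitem[CC]{CC} C.~Chen and R.~Chen, \emph{Non-tempered Gan--Gross--Prasad conjecture for Archimedean general linear groups}, arXiv:2507.04355.

\bibitem[CS]{CS} Y.~Chen and B.~Sun, \emph{Schwartz homologies of representations of almost linear Nash groups}, J. Funct. Anal. 280 (2021).

\bibitem[GGP]{GGP} W.~T.~Gan, B.~H.~Gross and D.~Prasad, \emph{Branching laws for classical groups: the non-tempered case}, Compos. Math. 156 (2020).

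\bibitem[GSS]{GSS} D.~Gourevitch, S.~Sahi and E.~Sayag, \emph{Invariant functionals on Speh representations}, Transform. Groups 20 (2015).

\bibitem[GS]{GS} D.~Gourevitch and E.~Sayag, \emph{Annihilator varieties of distinguished modules of reductive Lie algebras}, with an appendix by I.~Karshon, Forum Math. Sigma 9 (2021).

\bibitem[Gu]{Gu} M.~Gurevich, \emph{On restriction of unitarizable representations of general linear groups and the non-generic local Gan--Gross--Prasad conjecture}, J. Eur. Math. Soc. 24 (2022).

\bibitem[HS]{HS} H.~Hecht and W.~Schmid, \emph{Characters, asymptotics and $\mathfrak n$-homology of Harish-Chandra modules}, Acta Math. 151 (1983).

\bibitem[JL]{JL} H.~Jacquet and R.~P.~Langlands, \emph{Automorphic forms on $\GL(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[Mo]{Mo} C.~M{\oe}glin, \emph{Representations of $\GL(n)$ over the real field}, Proc. Sympos. Pure Math. 61 (1997).

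\bibitem[Os]{Os} T.~Oshima, \emph{A quantization of conjugacy classes of matrices}, Adv. Math. 196 (2005).

\bibitem[Pa]{Pa} B.~Pattanayak, \emph{Quotient branching laws and unitary Gan--Gross--Prasad relevance for general linear groups}, arXiv:2512.11696.

\bibitem[SS]{SS} S.~Sahi and E.~M.~Stein, \emph{Analysis in matrix space and Speh's representation}, Invent. Math. 101 (1990).

\bibitem[SZ]{SZ} B.~Sun and C.-B.~Zhu, \emph{Multiplicity one theorems: the Archimedean case}, Ann. of Math. 175 (2012).

\bibitem[Ta]{Ta} M.~Tadi\'c, \emph{$\GL(n,\C)\hat{\ }$ and $\GL(n,\R)\hat{\ }$}, Contemp. Math. 489 (2009).

\bibitem[Ve]{Ve} A.~Venkatesh, \emph{The Burger--Sarnak method and operations on the unitary dual of $\GL(n)$}, Represent. Theory 9 (2005).

\bibitem[Vo]{Vo} D.~A.~Vogan, \emph{The unitary dual of $\GL(n)$ over an Archimedean field}, Invent. Math. 83 (1986).

\bibitem[Wa]{Wa} N.~R.~Wallach, \emph{Real reductive groups II}, Academic Press, 1992.

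\end{thebibliography}

\end{document}
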